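\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
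\allowdisplaybreaks

\begin{document}

\title[Elastic Navier-Stokes-Poisson equations without dissipation]{Global solutions of the $3D$ compressible elastic Navier-Stokes-Poisson equations with vanishing viscosity and damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible elastic Navier-Stokes-Poisson equations in $\R^3$, with viscosity of size $\va\in[0,1]$ and friction coefficient $\al\in[0,1]$. We prove that small, smooth and localized perturbations of the constant equilibrium give global smooth solutions. The smallness threshold and the decay estimates do not depend on $\va$ or $\al$. In particular, the elastic Euler-Poisson system, which has no dissipation, is globally solvable for small data, with no null condition on the pressure law and no irrotationality assumption. As $(\va,\al)\to0$, the solutions converge at the rate $(\va+\al)^{2/5}$, uniformly in space and for all time.
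\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the motion of a charged elastic fluid whose viscosity and friction are weak or absent. The model is the compressible elastic Navier-Stokes-Poisson system of \cite{TWW,WW}:
\begin{align}\label{sys}
\begin{cases}
\rho_t+\diver(\rho u)=0,\\
(\rho u)_t+\diver(\rho u\otimes u)+\na P(\rho)
=\va[\mu\Delta u+(\mu+\lambda)\na\diver u]+c^2\diver(\rho\F\F^T)+\rho\na\phi-\al\rho u,\\
\F_t+u\cdot\na\F=\na u\,\F,\\
\Delta\phi=\rho-1,\qquad (x,t)\in\R^3\times\R^+.
\end{cases}
\end{align}
The unknowns are the density $\rho$, the velocity $u$, the deformation gradient $\F$ and the electrostatic potential $\phi$, with $\na\phi\in L^2$. We fix a smooth pressure $P$ with $P'>0$ and constants $c>0$, $\mu>0$, $3\lambda+2\mu\ge0$. The parameters $\va,\al\in[0,1]$ are allowed to vary and to vanish. As in \cite{WW}, the initial state comes from a deformation $\varphi_0$:
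\begin{align}\label{data}
(\rho,u,\F)|_{t=0}=\big(\det(\mathbb I+\na\varphi_0),\ u_0,\ (\mathbb I+\na\varphi_0)^{-1}\big).
\end{align}

Wu and Wang \cite{WW} constructed small global solutions in half-spaces and exterior domains for $\va,\al>0$, and asked whether the friction can be dropped. For $\al=0$ and fixed $\va>0$, the Cauchy problem was solved by Tan, Wang and Wu \cite{TWW}. For recent work on boundary problems without friction, see Liu, Wu and Zhong \cite{LWZ} and the papers surveyed there. These results rely on viscosity to close the estimates, and they give no bound on the admissible data that is uniform as $\va\to0$. We ask whether elasticity and the electric field can keep small solutions smooth by themselves. Two subsystems of \eqref{sys} show what is at stake.

{\it Comments on the system without the electric field}. This is compressible Hookean viscoelasticity. It has small global solutions for fixed viscosity \cite{QZ}, and also with bulk viscosity alone \cite{HZ}. For $\va=\al=0$, the longitudinal waves are genuinely nonlinear when $P''(1)+2P'(1)\ne0$, which includes every $\gamma$-law. Arbitrarily small solutions then blow up, by a theorem of John \cite{Jo}. Global existence is known under a null condition that excludes this case \cite{Si,Ag}. It is also known for incompressible materials \cite{ST,Lei}, even uniformly in the viscosity \cite{Ke,CLLM}.

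{\it Comments on the system without elasticity}. This is the Navier-Stokes-Poisson system; see \cite{LMZ} for fixed viscosity. For $\va=\al=0$, Guo \cite{Guo} proved global existence for small \emph{irrotational} flows. Vorticity does not disperse, and its size limits the known lifespan; see \cite{IL} for the related Euler-Maxwell system. Rousset and Sun \cite{RS} obtained a global result that is uniform in $\va$, provided that the solenoidal part of the initial velocity is $O(\va)$.

{\it Contributions of this paper}. We show that each of the two effects removes the obstruction left by the other. The electric field turns compression waves into Klein-Gordon waves, and elasticity turns vorticity into shear waves. Table \ref{tab} compares the results for the Cauchy problem.

\begin{table}[htbp]
\caption{Small solutions in $\R^3$ with $\al=0$}\label{tab}
\centering
\begin{tabular}{lll}
\toprule
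System & Fixed $\va>0$ & $\va\to0$ and $\va=0$\\
\midrule
No electric field & global \cite{QZ} & blow-up at $\va=0$ \cite{Jo}\\
No elasticity & global \cite{LMZ} & global if the solenoidal part is $O(\va)$ \cite{Guo,RS}\\
Full system \eqref{sys} & global \cite{TWW} & global, Theorem \ref{T1}\\
\bottomrule
\end{tabular}
\end{table}

\begin{Theorem}\label{T1}
There are an absolute integer $N_0$ and constants $\de_0,C>0$, depending only on $P,c,\mu,\lambda$, with the following property. Let $\varphi_0,u_0$ be Schwartz functions with
\[
\de:=\|\langle x\rangle^{N_0}(\varphi_0,u_0)\|_{H^{N_0}}\le\de_0 .
\]
Then, for all $\va,\al\in[0,1]$, the problem \eqref{sys}--\eqref{data} has a unique global solution with $(\rho-1,u,\F-\mathbb I,\na\phi)\in C([0,\infty);H^k)$ for every $k$. For all $t\ge0$,
\begin{align}\label{main}
\begin{aligned}
&\|(\rho-1,u,\F-\mathbb I,\na\phi)\|_{H^3}\le C\de, &&\|\rho-1\|_{L^\infty}\le C\de\jt^{-9/8},\\
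&\|(\F-\mathbb I,\na u)\|_{W^{1,\infty}}\le C\de\jt^{-1}, &&\|(u,\na\phi)\|_{L^\infty}\le C\de\jt^{-3/5}.
\end{aligned}
\end{align}
\end{Theorem}

\begin{Theorem}\label{T2}
Let $(\rho,u,\F,\na\phi)^{\va,\al}$ be the solutions in Theorem \ref{T1} with the same data. Then
\[
\sup_{t\ge0}\big\|(\rho,u,\F,\na\phi)^{\va,\al}(t)-(\rho,u,\F,\na\phi)^{0,0}(t)\big\|_{L^\infty}\le C\de\,(\va+\al)^{2/5}.
\]
\end{Theorem}

\begin{Remark}
To our knowledge, Theorem \ref{T1} is new already for $\va=\al=0$. In that case the solution also scatters, see Remark \ref{scat}. The rate $\jt^{-1}$ is that of free shear waves. We have not tried to optimize the other rates or $N_0$.
\end{Remark}

\begin{Remark}
Data that are symmetric under reflection in $\{x_3=0\}$ give global solutions in the half-space with $u_3=\pa_3u_1=\pa_3u_2=\pa_3\phi=0$ on the wall. We do not treat no-slip walls or the Boltzmann background considered in \cite{WW}.
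\end{Remark}

{\it Comments on the proof}. In Lagrangian coordinates, \eqref{sys} becomes a quasilinear, nonlocal wave--Klein-Gordon system with two different speeds. Neither scaling nor Lorentz boosts are available. So the theory for equal speeds \cite{Ge,Ka,IP2} does not apply, and neither does the theory for several speeds with positive masses \cite{Ger,IP1}. We use three facts.
\begin{enumerate}
\item Apart from viscous terms, every quadratic interaction is built from spatial Jacobians, with one exception. This includes the nonlocal interactions created by the Poisson equation. Jacobians gain a factor $\jy^{-1}$ from rotations alone. Such null forms have long been used for wave--Klein-Gordon systems and in elasticity \cite{Ge,Si,Lei}.
\item The exception is the self-interaction of compression waves. As in \cite{Guo}, we remove it by Shatah's normal form \cite{Sh}.
\item The source of the shear waves has two expressions. One contains a rapidly decaying factor and gives the rate $\jt^{-1}$. The other, an elastic form of Cauchy's vorticity invariants, is a space-time divergence and controls low frequencies.
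\end{enumerate}

\noindent{\bf Notation}. We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $t,\va,\al$ and the data, and $\jt=(1+t^2)^{1/2}$. Repeated component indices are summed. Let $Z$ range over the fields $\pa_a$ and $\Omega_a=(y\times\na)_a$, $a=1,2,3$, and let $Z^I$ be a word of length $|I|$. We set
\[
|f|_n=\sum_{|I|\le n}|Z^If|,\qquad \|f\|_{n,r}=\sum_{|I|\le n}\|Z^If\|_{L^r(\R^3)} .
\]
The commutator $[Z,\na]$ is a constant matrix times $\na$, and $\|\jy^bf\|_{n,r}$ is equivalent to $\|\jy^b|f|_n\|_{L^r}$. We put $\Pi=\na\Delta^{-1}\diver$. The letter $\cT$ denotes any Fourier multiplier whose symbol is smooth off the origin and homogeneous of degree zero.

Section 2 contains the Lagrangian form of the equations and some inequalities. Section 3 gives linear estimates that are uniform in $\va$ and $\al$. Section 4 bounds the higher-order energy, and Section 5 proves the decay of the lower-order norms. The theorems are proved in Section 6.

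\section{Preliminaries}

\subsection{Reformulation}

After rescaling $x$ we may assume $c=1$. Let $X(y,t)=y+\eta(y,t)$ solve $X_t=u(X,t)$, where $X(\cdot,0)$ is the inverse of $x\mapsto x+\varphi_0(x)$. From now on $\na=\na_y$. Set
\[
H=\na\eta,\quad F=\mathbb I+H,\quad J=\det F,\quad \theta=\diver\eta,\quad \omega=\curl\eta,\quad \cE=(\na_x\phi)\circ X .
\]
Then $\F\circ X=F$ and $\rho\circ X=1/J$. By Piola's identity, $J\pa_{x_i}$ becomes the operator
\[
D_if=(\cof F)_{ia}\pa_af=\pa_a\big((\cof F)_{ia}f\big),
\]
and $\rho^{-1}\diver_x(\rho\F\F^T)$ becomes $\Delta\eta$. With $p(J)=P(1)-P(1/J)$, the momentum equation reads
\begin{align}\label{lag}
\eta_{tt}+\al\eta_t-\Delta\eta=\cK+\cV,
\end{align}
where
\[
\cK=Dp(J)+\cE,\qquad \cV=\va\big[\mu D_i(J^{-1}D_i\eta_t)+(\mu+\lambda)D(J^{-1}D\cdot\eta_t)\big].
\]
Both $\cE$ and $\cK$ are gradients in $x$, so $F^T\cE$ and $F^T\cK$ are gradients in $y$. Together with the Poisson equation, this gives
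\begin{align}\label{dc}
D\cdot\cE=1-J,\qquad \curl\cE=\na\eta^i\times\na\cE^i,\qquad \curl\cK=\na\eta^i\times\na\cK^i .
\end{align}

We write $Q(f,g)$ for any constant linear combination of the Jacobians $\pa_af\,\pa_bg-\pa_bf\,\pa_ag$ of components of $f$ and $g$. We write $O(H^k)$ for a smooth function of $H$ that vanishes to order $k$ at $0$. Constant coefficients are omitted in such schematic formulas. Since $\cof F=\mathbb I+(\theta\,\mathbb I-H^T)+\cof H$,
\begin{align}\label{exp}
Df=\na f+Q(\eta,f)+O(H^2)\na f,\qquad J=1+\theta+Q(\eta,\eta)+O(H^3).
\end{align}
Let $\kappa=p'(1)=P'(1)>0$ and $\kappa_2=p''(1)/2$. Then \eqref{exp} and the divergence form of $D$ give
\begin{align}
Dp(J)&=\kappa\na\theta+\kappa_2\na(\theta^2)+\na Q(\eta,\eta)+Q(\eta,\theta)+\na O(H^3),\label{press}\\
\cV_1&:=\cV-\va[\mu\Delta\eta_t+(\mu+\lambda)\na\theta_t]=\va\na(O(H)H_t)\nonumber\\
&\phantom{:}=\va\big[Q(\na\eta,\eta_t)+Q(\eta,\na\eta_t)+\na(\theta H_t)+\na(O(H^2)H_t)\big].\label{visc}
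\end{align}
By \eqref{dc} and \eqref{exp}, the nonlinear part $\cE_1:=\cE+\Pi\eta$ of the field satisfies
\begin{align}\label{field}
(\diver\cE_1,\curl\cE_1)=R_0:=Q(\eta,\eta)+Q(\eta,\cE)+O(H^3)+O(H^2)\na\cE,\qquad \cE_1=\cT|\na|^{-1}R_0 .
\end{align}

We use three forms of \eqref{lag}. The first is the quasilinear system
\begin{align}\label{quasi}
\eta_{tt}-\Delta\eta-\kappa\na\diver\eta+\Pi\eta=g^{ab}(H)\pa_a\pa_b\eta+\cE_1+\cV-\al\eta_t .
\end{align}
Here $g^{ab}_{ij}=p'(J)(\cof F)_{ia}(\cof F)_{jb}-\kappa\de_{ia}\de_{jb}$, so $g^{ab}_{ij}=g^{ba}_{ji}=O(H)$.

For the second form, put
\[
s^2=1+\kappa,\quad \La_1=|\na|,\quad \La_2=(1-s^2\Delta)^{1/2},\quad A_1=\al-\va\mu\Delta,\quad A_2=\al-\va(2\mu+\lambda)\Delta .
\]
The curl and the divergence of \eqref{lag} are
\begin{align}\label{wkg}
\begin{cases}
\omega_{tt}+A_1\omega_t+\La_1^2\omega=R_1:=\na\eta^i\times\na\cK^i+\curl\cV_1,\\
\theta_{tt}+A_2\theta_t+\La_2^2\theta=R_2:=\kappa_2\Delta(\theta^2)+R_3,
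\end{cases}
\end{align}
with
\begin{align}\label{R3}
R_3=\Delta Q(\eta,\eta)+\na Q(\eta,\theta)+\na^2O(H^3)+\diver\cE_1+\diver\cV_1 .
\end{align}

For the third form, let $q_0=\na\eta^i\times\na\eta^i_t$ and $q_a=\na\eta^i\times\na\pa_a\eta^i$. We insert $\cK=\eta_{tt}+\al\eta_t-\Delta\eta-\cV$ into $R_1$ and use $v\times v=0$ to get
\begin{align}\label{cauchy}
R_1=(\pa_t+\al)q_0-\pa_aq_a+\curl(\cV_1+H^T\cV)=:(\pa_t+\al)q_0+\diver S .
\end{align}
The entries of $S$ are linear combinations of those of $q_a$, $\cV_1$ and $H^T\cV$. Throughout, we abbreviate
\[
U=(\eta,\eta_t),\qquad V=(\theta,\theta_t),\qquad \Psi=(\eta,\eta_t,\cE).
\]

\subsection{Auxiliary Lemmas}

\begin{Lemma}\label{L21}
Let $n\ge0$.

(i) $\jy\,|Q(f,g)|_n\lesssim|f|_{n+1}|\na g|_n+|\na f|_n|g|_{n+1}$.

(ii) The operators $\cT$ are bounded for the norms $\|f\|_{n,r}$, $1<r<\infty$, and $\|\jy f\|_{n,2}$. The latter norm is also preserved, up to a constant, by radial multipliers $a(\xi)$ with $|a|+|\xi||\na a|\lesssim1$. Moreover,
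\[
\||\na|^{-1}f\|_{n,2}\lesssim\min\big\{\|\jy f\|_{n,2},\ \|f\|_{n,6/5},\ \|f\|_{n+1,8/7}\big\}.
\]

(iii) $\|\jy f\|_{n,\infty}\lesssim\|f\|_{n+3,2}$ and $|y|^{8/11}|f(y)|_n\lesssim\|f\|_{n+2,2}^{7/11}\|\na f\|_{n+2,8}^{4/11}$.

(iv) $\|f\|_{n,\infty}\lesssim\|f\|_{n,2}^{2/5}\|\na f\|_{n,\infty}^{3/5}$ and $\|\jy^{-1}f\|_{n,2}\lesssim\jt^{-1}\|f\|_{n,2}+\jt^{1/8}\|f\|_{n,8}$.

(v) If $2\le r\le\infty$ and $n=(1-b)n'+bn''$ with $0\le b\le1$, then $\|f\|_{n,r}\lesssim\|f\|_{n',r}^{1-b}\|f\|_{n'',r}^{b}$.
\end{Lemma}

\begin{proof}
(i) We have $\na f=|y|^{-1}y\,\pa_rf-|y|^{-2}y\times\Omega f$, and the two radial parts cancel in $\na f\times\na g$. This proves the case $n=0$ for $|y|\ge1$. For $|y|\le1$ it is trivial. The general case follows from $ZQ(f,g)=Q(Zf,g)+Q(f,Zg)+Q(f,g)$.

(ii) The commutator $[Z,\cT]$ is again of type $\cT$, and radial multipliers commute with $Z$. So we may take $n=0$. The $L^r$ bound is Mikhlin's theorem. The weighted bounds follow from Hardy's inequality $\||\xi|^{-1}\hat f\|_{L^2}\lesssim\|\na\hat f\|_{L^2}$. The remaining two are Sobolev inequalities.

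(iii) Let $h(r)=\|f(r\,\cdot)\|_{L^2(\mathbb S^2)}$. Then $r^2h(r)^2\le2\|f\|_{L^2}\|\na f\|_{L^2}$. Also, for every $\ell>0$,
\[
h(r)\le\ell^{-1}\int_r^{r+\ell}h+\int_r^{r+\ell}|h'|\lesssim\ell^{-1/2}r^{-1}\|f\|_{L^2}+\ell^{7/8}r^{-1/4}\|\na f\|_{L^8}.
\]
We optimize in $\ell$, apply both bounds to $Z^If$ with $|I|\le n+2$, and use $H^2(\mathbb S^2)\subset L^\infty(\mathbb S^2)$. In the first inequality, the region $|y|\le1$ is covered by $H^2(\R^3)\subset L^\infty$.

(iv) The first bound is a Gagliardo-Nirenberg inequality. For the second, split at $|y|=\jt$ and use H\"older's inequality in the inner region.

(v) Each $Z$ generates a group of isometries of $L^r$, so $\|Zg\|_{L^r}^2\le4\|g\|_{L^r}\|Z^2g\|_{L^r}$ by the Landau-Kolmogorov inequality. Hence $\|f\|_{k,r}^2\lesssim\|f\|_{k-1,r}\|f\|_{k+1,r}$, and we iterate.
\end{proof}

The next lemma is Shatah's normal form \cite{Sh}. For a pair $V=(V_1,V_2)$, let $\cL V=(V_2,-\La_2^2V_1)$.

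\begin{Lemma}\label{L22}
There are an absolute integer $M\ge10$ and a translation invariant bilinear operator $\cB=(\cB_1,\cB_2)$ on pairs such that
\begin{gather}
\cB(\cL V,V)+\cB(V,\cL V)-\cL\cB(V,V)=(0,\kappa_2\Delta(V_1^2)),\label{homol}\\
\|\cB(V,V')\|_{n,r}\lesssim\|V\|_{n+M-2,r_1}\|V'\|_{n+M-2,r_2},\qquad \tfrac1r=\tfrac1{r_1}+\tfrac1{r_2}\le1.\label{bil}
\end{gather}
\end{Lemma}

\begin{proof}
In the variables $V_2\pm i\La_2V_1$, the operator $\cL$ is diagonal with entries $\pm i\La_2$. So \eqref{homol} is solved by dividing the bilinear symbols of its right-hand side by the phases $\La_2(\xi+\zeta)\pm\La_2(\xi)\pm\La_2(\zeta)$, up to factors $\pm i$. The product of these four phases is
\[
(2s^2\xi\cdot\zeta-1)^2-4\La_2(\xi)^2\La_2(\zeta)^2=-3-4s^2(|\xi|^2+\xi\cdot\zeta+|\zeta|^2)-4s^4|\xi\times\zeta|^2\le-3 .
\]
Hence the symbols of $\cB$ are smooth, and each of their derivatives grows at most polynomially. For some absolute $k$, their products with $\langle\xi\rangle^{-2k}\langle\zeta\rangle^{-2k}$ lie in $H^4(\R^6)$ and so have integrable kernels. This gives \eqref{bil} for $n=0$. The symbols are invariant under simultaneous rotations of $\xi$ and $\zeta$. Thus the fields $Z$ obey the Leibniz rule on $\cB$, and \eqref{bil} follows for all $n$.
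\end{proof}

\section{Uniform Estimates for the Linearized System}

For $j=1,2$, let $G_j(t)g$ solve $w_{tt}+A_jw_t+\La_j^2w=0$ with data $(w,w_t)=(0,g)$. The solution operator for $(w,w_t)$ is
\[
\mathbf G_j(t)=\begin{pmatrix}\pa_tG_j+A_jG_j&G_j\\-\La_j^2G_j&\pa_tG_j\end{pmatrix}.
\]
We use the same letters for radial multipliers and their symbols, and put $\Gamma_j=(\La_j+A_j)|G_j|+|\pa_tG_j|$. We need the classical Klein-Gordon estimate \cite{MSW,Br}
\begin{align}\label{KG}
\|e^{\pm it\La_2}g\|_{L^8}\lesssim\jt^{-9/8}\|g\|_{W^{3,8/7}} .
\end{align}

\begin{Lemma}\label{L31}
Uniformly in $\va,\al\in[0,1]$,
\begin{gather}
\Gamma_1+\Gamma_2\lesssim1,\qquad \va|\xi|^2(\Gamma_1+\Gamma_2)+\al\Gamma_2\lesssim\jt^{-1}\langle\xi\rangle^2,\label{lin1}\\
\|\mathbf G_2(t)g\|_{n,8}\lesssim\jt^{-9/8}\|g\|_{n+8,8/7},\label{lin2}\\
\|\mathbf G_1(t)g\|_{n,\infty}+\|\jy^{-1}\mathbf G_1(t)g\|_{n,2}\lesssim\jt^{-1}\|\jy g\|_{n+8,2}.\label{lin3}
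\end{gather}
\end{Lemma}

\begin{proof}
{\it Step 1.} We drop the index $j$ and set $\gamma=\min\{A,\La^2/A\}$, with $\gamma=0$ if $A=0$. We claim that, for some $c_0>0$,
\begin{align}\label{osc}
\Gamma\lesssim e^{-c_0\gamma t}.
\end{align}
If $A\le\La$, then $G=e^{-tA/2}\sin(t\tilde\La)/\tilde\La$ with $\tilde\La=(\La^2-A^2/4)^{1/2}\sim\La$. If $A\ge3\La$, the characteristic roots are negative, of sizes $A$ and $\La^2/A$, and their difference has size $A$. If $\La\le A\le3\La$, both roots have real part at most $-\La/3$, and $|G|\le te^{-\La t/3}$. In each case \eqref{osc} follows.

Since $A_j\lesssim\langle\xi\rangle^2$, we have $\va|\xi|^2\lesssim\langle\xi\rangle^2\gamma_j$ and $\al\lesssim\gamma_2$. This proves \eqref{lin1}.

The operators commute with $Z$, so it remains to prove \eqref{lin2} and \eqref{lin3} for $n=0$. It suffices to treat $G$ and $\pa_tG$ with a loss of six derivatives, because $A$ and $\La^2$ are differential operators of order two. For $t\le1$ the bounds follow from \eqref{lin1} and Lemma \ref{L21}(ii) by Sobolev embedding. So let $t\ge1$. Let $\chi=\chi(A/\La)$ be a smooth cutoff that equals $1$ for $A\le\La/2$ and vanishes for $A\ge\La$.

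{\it Step 2.} On the support of $1-\chi$ we have $\gamma\sim\La^2/A$. For $j=2$ this is bounded below, so \eqref{osc} gives exponential decay in $L^2$. Sobolev embedding then gives \eqref{lin2} for this part. For $j=1$, \eqref{osc} gives
\[
|\xi|^2(|G_1|+|\pa_tG_1|)\lesssim(1+A_1)\gamma_1e^{-c_0\gamma_1t}\lesssim t^{-1}\langle\xi\rangle^2 .
\]
Thus $w=(1-\chi)(G_1,\pa_tG_1)g$ satisfies $t\|\na w\|_{H^1}\lesssim\||\na|^{-1}g\|_{H^3}$. This implies \eqref{lin3} for this part, since the Sobolev and Hardy inequalities give
\begin{align}\label{hardy}
\|w\|_{L^\infty}+\||y|^{-1}w\|_{L^2}\lesssim\|\na w\|_{H^1}.
\end{align}

{\it Step 3.} On the support of $\chi$, write $\tilde\La-\La=A\,\psi(A/\La)$ with $\psi$ smooth and real. The function $\Theta_\pm=A/2\mp i(\tilde\La-\La)$ satisfies $|\xi|^k|\na^k\Theta_\pm|\lesssim A=2\operatorname{Re}\Theta_\pm$ for every $k$. Hence
\[
\chi G=\sum_\pm e^{\pm it\La}\La^{-1}a_\pm(t,\xi),\qquad \chi\pa_tG=\sum_\pm e^{\pm it\La}a'_\pm(t,\xi),
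\]
where $a_\pm,a'_\pm$ are radial and satisfy $|\xi|^k|\na^k(a_\pm,a'_\pm)|\lesssim1$, uniformly in $t,\va,\al$. Mikhlin's theorem and \eqref{KG} complete the proof of \eqref{lin2}.

For \eqref{lin3}, we use Lemma \ref{L21}(ii) and $|\na|=\cT\na$. It is then enough to show that $w=e^{\pm it|\na|}|\na|^{-1}g$ satisfies
\begin{align}\label{wave}
t\big(\|w\|_{L^\infty}+\||y|^{-1}w\|_{L^2}\big)\lesssim\|\jy g\|_{3,2}.
\end{align}
With $b(\xi)=\xi/|\xi|^2$ we have
\[
\pm it\hat w=\diver_\xi\big(b\,e^{\pm it|\xi|}\hat g\big)-e^{\pm it|\xi|}\diver_\xi(b\,\hat g).
\]
So $tw=y\cdot w_1+w_2$, where $w_1=\cT e^{\pm it|\na|}|\na|^{-1}g$ and $|\xi||\hat w_2|\le|\na\hat g|+|\xi|^{-1}|\hat g|$. By Lemma \ref{L21}(ii) and Hardy's inequality, $\|w_1\|_{3,2}+\|\na w_2\|_{H^1}\lesssim\|\jy g\|_{3,2}$. Now \eqref{wave} follows from Lemma \ref{L21}(iii) for $w_1$ and from \eqref{hardy} for $w_2$.
\end{proof}

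We also record Duhamel's formula for $\omega$ with the source in the form \eqref{cauchy}. Integrating by parts in time and using $\omega_t-q_0=\curl(F^T\eta_t)$, we get
\begin{align}\label{duh}
\omega(t)={}&(\pa_tG_1+A_1G_1)(t)\,\omega(0)+G_1(t)\curl(F^T\eta_t)(0)\nonumber\\
&+\int_0^t\big[(\pa_tG_1+\al G_1)(t-\tau)\,q_0(\tau)+G_1(t-\tau)\diver S(\tau)\big]\,d\tau .
\end{align}
The multipliers that act here on $\omega(0)$, $F^T\eta_t(0)$, $q_0$ and $S$ are all bounded by $C\Gamma_1$.

\section{Higher-order Energy Estimates}

With $M$ from Lemma \ref{L22}, we fix
\[
N=10^5M,\qquad m=N/2+4,\qquad N_0=N+5,\qquad \sigma=10^{-3}.
\]
At $t=0$ we have $\eta=-\varphi_0\circ X$ and $\eta_t=u_0\circ X$. So the chain rule and H\"older's inequality give
\begin{align}\label{init}
\|\jy^2U(0)\|_{N+3,2}+\|U(0)\|_{N+3,8/7}\lesssim\de .
\end{align}
Define
\begin{align*}
\cX(t)&=\|(H,H_t,\na H)\|_{N,2},\\
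\cY(t)&=\|U\|_{m,2}+\jt^{9/8}\|V\|_{m,8}\\
&\quad+\jt\big(\|\na U\|_{m,\infty}+\|\jy^{-1}\na U\|_{m,2}+\va\|\na^2U\|_{m,2}+\al\|V\|_{m,2}\big).
\end{align*}
In Sections 4 and 5 we consider a solution on $[0,T]$ for which all norms $\|\Psi(t)\|_{n,2}$ are finite and continuous in $t$. We assume that
\begin{align}\label{boot}
\sup_{0\le t\le T}\cY(t)\le\de_1,\qquad\text{where }\de\le\de_1\text{ and }\de_1\text{ is small}.
\end{align}
When at most $N+1$ fields fall on a product, all factors but one carry at most $N/2+1$ of them. We put those factors in $L^\infty$ without further comment.

We begin with the electric field.

\begin{Lemma}\label{L41}
If $n\le N$, $r\in\{2,8\}$ and $\|H\|_{n,\infty}\lesssim\de_1$, then
\begin{align}\label{E1}
\|\na\cE\|_{n,r}\lesssim\|\theta\|_{n,r}+\|H\|_{n,\infty}\|H\|_{n,r}.
\end{align}
Moreover,
\begin{gather}
\|\na\cE\|_{m-2,\infty}\lesssim\de_1\jt^{-9/8},\label{E2}\\
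\|\na\cE\|_{N,2}\lesssim\cX,\qquad \|\na\cE_1\|_{N,2}\lesssim\de_1\jt^{-1}\cX,\qquad \|\cE_1\|_{N,2}\lesssim\cX^2 .\label{E3}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{field}, $\na\cE=\cT\theta+\cT R_0$ and $\|R_0\|_{n,r}\lesssim\|H\|_{n,\infty}\|(H,\na\cE)\|_{n,r}$. Absorbing the last term gives \eqref{E1}.

By \eqref{boot}, $\|H\|_{m-1,8}\lesssim\|H\|_{m-1,2}^{1/4}\|H\|_{m-1,\infty}^{3/4}\lesssim\de_1\jt^{-3/4}$. So \eqref{E1} and $W^{1,8}\subset L^\infty$ give \eqref{E2}.

Next, \eqref{boot} and \eqref{E2} imply $\|R_0\|_{N,2}\lesssim\de_1\jt^{-1}\|(H,\na\cE)\|_{N,2}$. This gives the first two bounds in \eqref{E3}. The third follows from Lemma \ref{L21}(ii) and
\[
\|R_0\|_{N,6/5}\lesssim\|(H,\na\cE)\|_{N,2}\|(H,\na\cE)\|_{N/2,3}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{L42}
If $\de_1$ is small enough, then
\begin{align}\label{top}
\cX(t)\lesssim\de\jt^{\sigma/2},\qquad \|U(t)\|_{N-1,2}\lesssim\de\jt^{3}.
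\end{align}
\end{Lemma}

\begin{proof}
{\it Step 1.} Let $\tilde Z$ be the fields $\pa_a$ and $\tilde\Omega_av=\Omega_av-e_a\times v$. They commute with $\Delta$, $\na\diver$ and $\Pi$, and $\diver\tilde Zv=Z\diver v$. They define norms equivalent to those defined by $Z$. Put $\mathcal W=\|\na H_t\|_{N,2}$. For $|I|\le N$ and $1\le l\le3$, the function $\zeta=\pa_l\tilde Z^I\eta$ satisfies, by \eqref{quasi},
\begin{align*}
&\zeta_{tt}-\Delta\zeta-\kappa\na\diver\zeta+\Pi\zeta-\pa_a(g^{ab}\pa_b\zeta)\\
&\qquad=\va[\mu\Delta\zeta_t+(\mu+\lambda)\na\diver\zeta_t]-\al\zeta_t+\pa_l\tilde Z^I\cV_1+R_I .
\end{align*}
The remainder $R_I$ consists of $\pa_l\tilde Z^I\cE_1$ and of commutator terms. These are at least quadratic and contain only derivatives of $H$ that are controlled by $\cX$. By \eqref{E3} and \eqref{visc},
\begin{align}\label{rem}
\|R_I\|_{L^2}\lesssim\de_1\jt^{-1}\cX,\qquad \|\cV_1\|_{N,2}\lesssim\va\de_1\jt^{-1}(\mathcal W+\cX).
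\end{align}
Let $\mathsf E$ be the sum over $l$ and $I$ of
\[
\int\big(|\zeta_t|^2+|\na\zeta|^2+\kappa|\diver\zeta|^2+|\Pi\zeta|^2+g^{ab}_{ij}\pa_a\zeta^i\pa_b\zeta^j\big)\,dy .
\]
Since $\sum_l\|\Pi\pa_l\tilde Z^I\eta\|_{L^2}^2=\|Z^I\theta\|_{L^2}^2$ and $g$ is small, $\mathsf E\sim\|(H_t,\na H,\theta)\|_{N,2}^2$. We test the equation with $\zeta_t$ and integrate the term with $\cV_1$ by parts once. Using $\mu+\lambda\ge0$, $|\pa_tg|\lesssim\de_1\jt^{-1}$ and \eqref{rem}, we obtain for some $c_1>0$
\begin{align}\label{en}
\frac{d}{dt}\mathsf E+c_1\va\mathcal W^2\lesssim\de_1\jt^{-1}\cX^2 .
\end{align}
Here the term $\va\de_1\mathcal W^2$ has been absorbed on the left.

{\it Step 2.} The energy $\mathsf E$ does not control $\omega$ at low frequencies, so we use \eqref{duh}. As in \eqref{rem},
\[
\|(q_0,S)\|_{N,2}\lesssim\de_1\jt^{-1}(\cX+\va\mathcal W).
\]
Set
\[
\bar\cX(t)^2=\sup_{[0,t]}\cX^2+\va\int_0^t\mathcal W^2\,d\tau,\qquad \mathcal I(t)=\de_1\int_0^t\langle\tau\rangle^{-1}\bar\cX\,d\tau .
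\]
By \eqref{duh}, \eqref{lin1} and the Cauchy-Schwarz inequality, $\|\omega\|_{N,2}\lesssim\de+\mathcal I+\de_1\bar\cX$. Since $H=\cT(\theta,\omega)$, this and \eqref{en} give
\[
\bar\cX^2\lesssim\de^2+\bar\cX\mathcal I+\mathcal I^2+\de_1^2\bar\cX^2 .
\]
Thus $\bar\cX\lesssim\de+\mathcal I$, and Gronwall's inequality gives $\bar\cX\lesssim\de\jt^{C\de_1}$. We take $C\de_1\le\sigma/2$.

{\it Step 3.} By \eqref{quasi} and \eqref{E3}, $\|\eta_{tt}+\al\eta_t+\Pi\eta\|_{N-1,2}\lesssim\cX+\cX^2\lesssim\de\jt^\sigma$. The energy estimate for this ordinary differential equation gives $\|\eta_t\|_{N-1,2}\lesssim\de\jt^{1+\sigma}$. One more integration in time proves \eqref{top}.
\end{proof}

\section{Lower-order Decay Estimates}

Put $n_k=m+kM$. Each norm in $\cY$, taken at order $N-2$ instead of $m$ and without its time weight, is $O(\de_1\jt^3)$. This follows from \eqref{top} and Sobolev embedding. We interpolate between the orders $m$ and $N-2$ by Lemma \ref{L21}(v), with $b=4M/(N-2-m)<10^{-4}$. The loss in the exponent is at most $b(3+\frac98)<\sigma$. So, for $n=n_4$,
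\begin{align}\label{mid}
\begin{aligned}
&\|U\|_{n,2}\lesssim\de_1\jt^{\sigma},\qquad \|V\|_{n,8}\lesssim\de_1\jt^{-9/8+\sigma},\\
&\|\na U\|_{n,\infty}+\|\jy^{-1}\na U\|_{n,2}+\va\|\na^2U\|_{n,2}+\al\|V\|_{n,2}\lesssim\de_1\jt^{-1+\sigma}.
\end{aligned}
\end{align}

We use two conventions in this section. First, $\jt^{a+}$ means $\jt^{a+j\sigma}$, where $j$ can be read off from the factors and never exceeds $5$. Second, Lemmas \ref{L51}, \ref{L52} and \ref{L53} each pass from order $n_{k+1}$ to order $n_k$. In their proofs, a star stands for an order between the two.

\begin{Lemma}\label{L51}
For $n=n_3$,
\begin{gather}
\|(\Psi,\na\Psi)\|_{n,2}\lesssim\de_1\jt^{0+},\qquad \|\na\Psi\|_{n,\infty}+\|\jy^{-1}\na\Psi\|_{n,2}\lesssim\de_1\jt^{-1+},\label{a1}\\
\|\Psi\|_{n,\infty}\lesssim\de_1\jt^{-\frac35+},\qquad \|\Psi\|_{n,8/3}\lesssim\de_1\jt^{-\frac3{20}+},\qquad \|\na\Psi\|_{n,8/3}\lesssim\de_1\jt^{-\frac14+},\label{a2}\\
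\|\na\cK\|_{n,\infty}\lesssim\de_1\jt^{-\frac98+},\qquad |y|^{8/11}|\cK|_n\lesssim\de_1\jt^{-\frac9{22}+},\label{a3}\\
\|R_2\|_{n,2}\lesssim\de_1^2\jt^{-1+},\qquad \|\jy\theta\|_{n,\infty}\lesssim\de_1\jt^{-\frac1{16}+}.\label{a4}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{mid} and \eqref{top}, $\|H\|_{*,\infty}\|H\|_{*,8}\lesssim\de_1^2\jt^{-7/4+}$. So \eqref{E1} gives $\|\na\cE\|_{*,8}\lesssim\de_1\jt^{-9/8+}$. Also $\|(\cE,\na\cE)\|_{*,2}\lesssim\de_1\jt^{0+}$, by $\cE=\cE_1-\Pi\eta$ and \eqref{E3}. Then \eqref{a1} follows from \eqref{mid}, Sobolev embedding and Lemma \ref{L21}(iv). The bounds \eqref{a2} follow from Lemma \ref{L21}(iv) and $\|f\|_{L^{8/3}}\le\|f\|_{L^2}^{3/4}\|f\|_{L^\infty}^{1/4}$.

Since $\cK=\kappa\na\theta+\na O(H^2)+\cE$, we have $\|\cK\|_{*,2}\lesssim\de_1\jt^{0+}$ and $\|\na\cK\|_{*,8}\lesssim\de_1\jt^{-9/8+}$. Sobolev embedding and Lemma \ref{L21}(iii) give \eqref{a3}.

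By \eqref{visc}, \eqref{field} and \eqref{R3}, $|R_2|_k\lesssim|\na\Psi|_{k+2}^2$. This gives the first bound in \eqref{a4}. With Lemma \ref{L21}(iii) it also gives $\|\jy R_2\|_{*,2}\lesssim\de_1^2\jt^{0+}$. Now
\[
(\pa_t^2+A_2\pa_t+\La_2^2)(y_aZ^I\theta)=y_aZ^IR_2-2s^2\pa_aZ^I\theta-2\va(2\mu+\lambda)\pa_aZ^I\theta_t ,
\]
and the right-hand side is $O(\de_1\jt^{0+})$ in $L^2$. As $|G_2|\lesssim1$, Duhamel's formula gives $\|\jy\theta\|_{*,2}\lesssim\de_1\jt^{1+}$. Hence $\|\jy^2\theta\|_{*,\infty}\lesssim\de_1\jt^{1+}$ by Lemma \ref{L21}(iii). The geometric mean of this bound and $\|\theta\|_{*,\infty}\lesssim\de_1\jt^{-9/8+}$ is the second bound in \eqref{a4}. Fewer than ten derivatives have been lost in total.
\end{proof}

The next lemma is the core of the proof.

\begin{Lemma}\label{L52}
For $n=n_2$,
\begin{align}
\|\jy R_1\|_{n,2}&\lesssim\de_1^2\jt^{-51/50},\label{s1}\\
\|(R_3,q_0,S)\|_{n,8/7}&\lesssim\de_1^2\jt^{-9/8}.\label{s2}
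\end{align}
\end{Lemma}

\begin{proof}
{\it Step 1.} We estimate the inviscid part of $R_1$. By \eqref{a1},
\[
\||y|^{-1}|H|_*\|_{L^2}\lesssim\|\jy^{-1}H\|_{*,2}+\|H\|_{*,\infty}\lesssim\de_1\jt^{-1+}.
\]
H\"older's inequality then gives $\||y|^{-8/11}|H|_*\|_{L^2}\lesssim\de_1\jt^{-8/11+}$. By Lemma \ref{L21}(i) and \eqref{a3},
\begin{align*}
\|\jy Q(\eta,\cK)\|_{n,2}&\lesssim\|\eta\|_{*,2}\|\na\cK\|_{*,\infty}+\||y|^{-8/11}|H|_*\|_{L^2}\,\||y|^{8/11}|\cK|_*\|_{L^\infty}\\
&\lesssim\de_1^2\big(\jt^{-\frac98+}+\jt^{-\frac{25}{22}+}\big).
\end{align*}

{\it Step 2.} By \eqref{visc}, $\curl\cV_1$ contains three kinds of terms. The first kind is $\va Q(\na^j\eta,\na^k\eta_t)$ with $j+k=2$. Each product in Lemma \ref{L21}(i) then has a factor bounded by $|\na^2U|_*$. So
\[
\va\|\jy Q(\na^j\eta,\na^k\eta_t)\|_{n,2}\lesssim\|U\|_{*,\infty}\,\va\|\na^2U\|_{*,2}\lesssim\de_1^2\jt^{-\frac85+}.
\]
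The second kind is cubic. By Lemma \ref{L21}(iii),
\[
\va\|\jy\na^2(O(H^2)H_t)\|_{n,2}\lesssim\|\jy\na U\|_{*,\infty}\|\na U\|_{*,\infty}\,\va\|\na^2U\|_{*,2}\lesssim\de_1^3\jt^{-2+}.
\]
The third kind is $\va\na^2(\theta H_t)$, and
\[
\va\|\jy\na^2(\theta H_t)\|_{n,2}\lesssim\|\jy\theta\|_{*,\infty}\,\va\|\na^2U\|_{*,2}+\va^{1/2}\|\jy\na^2\theta\|_{*,\infty}\cdot\va^{1/2}\|H_t\|_{*,2}.
\]
The first term on the right is $O(\de_1^2\jt^{-17/16+})$ by \eqref{a4}. For the second, Lemma \ref{L21}(iii) and integration by parts give
\begin{align*}
\va\|\jy\na^2\theta\|_{*,\infty}^2&\lesssim\va\|\na^2U\|_{*,2}\,\|\jy\theta\|_{*,\infty}\lesssim\de_1^2\jt^{-\frac{17}{16}+},\\
\va\|H_t\|_{*,2}^2&\lesssim\|\eta_t\|_{*,2}\,\va\|\na^2\eta_t\|_{*,2}\lesssim\de_1^2\jt^{-1+}.
\end{align*}
So the second term is $O(\de_1^2\jt^{-33/32+})$. Since $\frac{33}{32}-5\sigma>\frac{51}{50}$, this proves \eqref{s1}.

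{\it Step 3.} By \eqref{visc}, \eqref{field}, \eqref{R3} and \eqref{cauchy}, each term of $R_3$, $q_0$ and $S$ is a null form in $\Psi$ and its derivatives, or is cubic, or is viscous. Hence
\[
|(R_3,q_0,S)|_n\lesssim\jy^{-1}|\Psi|_*|\na\Psi|_*+|\na\Psi|_*^3+\va|\na U|_*|\na^2U|_* .
\]
As $\frac78=\frac38+\frac12$, the $L^{8/7}$ norm of the right-hand side is at most a constant times
\[
\|\Psi\|_{*,8/3}\|\jy^{-1}\na\Psi\|_{*,2}+\|\na\Psi\|_{*,8/3}\big(\|\na\Psi\|_{*,\infty}\|\na\Psi\|_{*,2}+\va\|\na^2U\|_{*,2}\big).
\]
This is $O(\de_1^2(\jt^{-23/20+}+\jt^{-5/4+}))$. Since $\frac{23}{20}-5\sigma>\frac98$, this proves \eqref{s2}.
\end{proof}

We now improve each part of \eqref{boot}. We use the elementary bounds
\begin{align}\label{conv}
\int_0^t\langle t-\tau\rangle^{-9/8}\langle\tau\rangle^{-9/8}d\tau\lesssim\jt^{-9/8},\qquad
\int_0^t\langle t-\tau\rangle^{-1}\langle\tau\rangle^{-51/50}d\tau\lesssim\jt^{-1}.
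\end{align}

\begin{Lemma}\label{L53}
It holds that $\|V\|_{m+2,8}\lesssim(\de+\de_1^2)\jt^{-9/8}$.
\end{Lemma}

\begin{proof}
By \eqref{wkg}, $V_t=\cL V+\mathbf f$ with $\mathbf f=(0,R_2-A_2\theta_t)$. By \eqref{homol}, the pair $\tilde V=V-\cB(V,V)$ satisfies
\begin{gather*}
\tilde V_t=\cL\tilde V-(0,A_2\tilde V_2)+\mathbf h,\\
\mathbf h=\big(0,R_3-A_2\cB_2(V,V)\big)-\cB(\mathbf f,V)-\cB(V,\mathbf f).
\end{gather*}
In $\Delta\cB_2(V,V)$, at least one derivative falls on one of the arguments. So \eqref{bil}, \eqref{mid}, \eqref{a2} and \eqref{a4} give
\begin{align*}
\|\mathbf h-(0,R_3)\|_{n_1,8/7}&\lesssim\big(\|R_2\|_{*,2}+\al\|V\|_{*,2}+\va\|\na V\|_{*,2}\big)\|V\|_{*,8/3}\lesssim\de_1^2\jt^{-\frac54+}.
\end{align*}
With \eqref{s2}, this gives $\|\mathbf h\|_{n_1,8/7}\lesssim\de_1^2\jt^{-9/8}$. Also $\|\tilde V(0)\|_{n_1,8/7}\lesssim\de$ by \eqref{init} and \eqref{bil}. We apply \eqref{lin2} and \eqref{conv} to
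\[
\tilde V(t)=\mathbf G_2(t)\tilde V(0)+\int_0^t\mathbf G_2(t-\tau)\mathbf h(\tau)\,d\tau .
\]
Since $n_1-8\ge m+2$, this gives the claimed bound for $\tilde V$. Finally,
\[
\|\cB(V,V)\|_{m+2,8}\lesssim\|V\|_{*,8}\|V\|_{*,\infty}\lesssim\de_1^2\jt^{-2+}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{L54}
It holds that
\begin{align}
\|U\|_{m+1,2}+\jt\big(\va\|\na^2U\|_{m,2}+\al\|V\|_{m,2}\big)&\lesssim\de+\de_1^2,\label{f1}\\
\|\na U\|_{m,\infty}+\|\jy^{-1}\na U\|_{m,2}&\lesssim(\de+\de_1^2)\jt^{-1}.\label{f2}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{mid} and \eqref{a2}, $\|\theta^2\|_{n_2,2}\lesssim\|\theta\|_{n_2,8}\|\theta\|_{n_2,8/3}\lesssim\de_1^2\jt^{-9/8}$. With Lemma \ref{L52} and Lemma \ref{L21}(ii), this gives
\begin{align}\label{neg}
\||\na|^{-1}(R_1,R_2,q_0,S)\|_{n_1,2}\lesssim\de_1^2\jt^{-51/50}.
\end{align}
We have $U=\cT|\na|^{-1}(\omega,\omega_t,V)$. We represent $\omega$ by \eqref{duh}, and $\omega_t$ and $V$ by the usual Duhamel formula for \eqref{wkg}:
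\begin{align*}
\omega_t(t)&=-\La_1^2G_1(t)\omega(0)+\pa_tG_1(t)\omega_t(0)+\int_0^t\pa_tG_1(t-\tau)R_1\,d\tau,\\
V(t)&=\mathbf G_2(t)V(0)+\int_0^t\mathbf G_2(t-\tau)(0,R_2)\,d\tau .
\end{align*}
All multipliers in these formulas are bounded by $C\langle\xi\rangle\Gamma_j$, with $j=1$ for $\omega,\omega_t$ and $j=2$ for $V$. The data terms satisfy $\||\na|^{-1}(\omega,\omega_t,F^T\eta_t,V)(0)\|_{n_1,2}\lesssim\de$ by \eqref{init}. So \eqref{f1} follows from \eqref{lin1}, \eqref{neg} and \eqref{conv}.

Next, $\na U=\cT(\omega,\omega_t)+\cT V$. The function $\cT\omega$ solves the first equation in \eqref{wkg} with source $\cT R_1$. By Lemma \ref{L21}(ii), \eqref{lin3}, \eqref{s1} and \eqref{conv}, the part $\cT(\omega,\omega_t)$ satisfies \eqref{f2}. For the other part, Sobolev embedding and Lemma \ref{L21}(iv) give
\[
\|\cT V\|_{m,\infty}+\|\jy^{-1}\cT V\|_{m,2}\lesssim\jt^{1/8}\|V\|_{m+1,8}+\jt^{-1}\|V\|_{m,2}.
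\]
Lemma \ref{L53} and \eqref{f1} complete the proof.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\textbf{Step 1:} {\it A priori estimates.} Lemmas \ref{L53} and \ref{L54} give the following.

\begin{Proposition}[A priori estimates]\label{P1}
There are $\de_*>0$ and $C_1\ge1$, independent of $T$, $\va$ and $\al$, such that \eqref{boot} with $\de_1\le\de_*$ implies
\[
\sup_{0\le t\le T}\cY(t)\le C_1(\de+\de_1^2).
\]
\end{Proposition}

\textbf{Step 2:} {\it Local solutions.} We use the standard local theory in the following form.

\begin{Proposition}\label{P2}
Fix $\va,\al\in[0,1]$ and data as in Theorem \ref{T1}. The problem \eqref{sys}--\eqref{data} has a unique maximal solution with $(\rho-1,u,\F-\mathbb I,\na_x\phi)\in C([0,T^*);H^k)$ for all $k$. If $T^*<\infty$, then the $H^3$ norm of this vector or $\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$. All norms $\|\Psi(t)\|_{n,2}$ are finite and continuous on $[0,T^*)$.
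\end{Proposition}

Indeed, the constraint $\diver_x(\rho\F^T)=0$ is propagated \cite{QZ}, so the elastic force equals $\rho\F^{jk}\pa_{x_j}\F^{ik}$. Also $\pa_t\na_x\phi=-\Pi(\rho u)$. Thus $(\rho,u,\F,\na_x\phi)$ solves a symmetrizable system, hyperbolic if $\va=0$ and hyperbolic-parabolic if $\va>0$. Its only nonlocal term has order zero. The classical energy method \cite{Ma,Kaw} gives the first two assertions. For the last one, note that the equations are invariant under rotations, and that the rotated data depend smoothly on the rotation in every $H^k$. By the energy estimates for difference quotients, the same is true of the solution and of its flow map.

\textbf{Step 3:} {\it Proof of Theorem \ref{T1}.} By \eqref{init}, we may enlarge $C_1$ so that $\cY(0)\le C_1\de$. Take $\de_1=4C_1\de$, with $\de_0$ so small that $\de_1\le\de_*$ and $C_1\de_1\le\frac14$. Then \eqref{boot} implies $\cY\le\de_1/2$ on $[0,T]$. By continuity, $\cY(t)\le2C_1\de$ on $[0,T^*)$.

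By \eqref{E1}, \eqref{field} and Lemma \ref{L21}(ii), $\|\cE\|_{H^3}\lesssim\de$. By \eqref{E2} and Lemma \ref{L21}(iv),
\begin{align}\label{final}
\|\na\Psi\|_{W^{2,\infty}}\lesssim\de\jt^{-1},\qquad \|\Psi\|_{L^\infty}\lesssim\de\jt^{-3/5}.
\end{align}
Also $1/J-1=-\theta+O(H^2)$ is $O(\de\jt^{-9/8})$ in $L^\infty$. The map $X(\cdot,t)$ is a diffeomorphism with $\|\na X-\mathbb I\|_{W^{2,\infty}}\lesssim\de$. So these bounds transfer to Eulerian coordinates and give \eqref{main}. Proposition \ref{P2} then shows that $T^*=\infty$. \qed

\begin{Remark}\label{scat}
For $\va=\al=0$, the right-hand side of \eqref{quasi} equals $\cT|\na|^{-1}(R_1,R_2)$. By \eqref{neg}, it is integrable in time with values in $H^m$. Hence there is a solution $\eta^+$ of $\eta^+_{tt}-\Delta\eta^+-\kappa\na\diver\eta^++\Pi\eta^+=0$ such that
\[
\|(\pa_t,\na,\Pi)(\eta-\eta^+)(t)\|_{H^m}\lesssim\de^2\jt^{-1/50}.
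\]
\end{Remark}

\textbf{Step 4:} {\it Proof of Theorem \ref{T2}.} Let $\eta$ correspond to $(\va,\al)$, and mark the solution for $(0,0)$ with a bar. Put
\[
\beta=\va+\al,\qquad w=\eta-\bar\eta,\qquad \mathcal Z(t)=\sup_{[0,t]}\big(\|\na w\|_{H^1}+\|\na w_t\|_{L^2}\big).
\]
The dissipative force $\mathcal D=\cV-\al\eta_t$ satisfies $\|\mathcal D\|_{H^1}\lesssim\beta\de$, because $\|U\|_{m,2}\lesssim\de$. Subtracting the two versions of \eqref{field} and using \eqref{final}, we get as in Lemma \ref{L41}
\[
\|\na(\cE-\bar\cE)\|_{L^2}\lesssim\mathcal Z,\qquad \|\na(\cE_1-\bar\cE_1)\|_{L^2}\lesssim\de\jt^{-1}\mathcal Z .
\]
By \eqref{quasi} and \eqref{cauchy},
\begin{align*}
w_{tt}-\Delta w-\kappa\na\diver w+\Pi w&=g^{ab}(H)\pa_a\pa_bw+\big(g^{ab}(H)-g^{ab}(\bar H)\big)\pa_a\pa_b\bar\eta+\cE_1-\bar\cE_1+\mathcal D,\\
(\pa_t^2-\Delta)\curl w&=\pa_t(q_0-\bar q_0)-\pa_a(q_a-\bar q_a)+\curl(F^T\mathcal D).
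\end{align*}
Both $w$ and $w_t$ vanish at $t=0$, and so does $q_0-\bar q_0$. The differences of the $q$'s are $O(\de\jt^{-1}\mathcal Z)$ in $L^2$. We apply the energy estimate of Lemma \ref{L42} to $\zeta=\pa_lw$, and the undamped version of \eqref{duh} to $\curl w$. This gives
\[
\mathcal Z(t)\lesssim\int_0^t\big(\de\langle\tau\rangle^{-1}\mathcal Z+\beta\de\big)\,d\tau .
\]
Hence $\mathcal Z(t)\lesssim\beta\de\jt^{11/10}$ if $\de_0$ is small.

Let $f=(w,w_t,\na w,\cE-\bar\cE)$. By the Gagliardo-Nirenberg inequality and \eqref{final},
\[
\|f\|_{L^\infty}\lesssim\|\na f\|_{L^2}^{2/3}\|\na f\|_{L^\infty}^{1/3}\lesssim\de\beta^{2/3}\jt^{2/5},
\qquad\text{and also}\qquad \|f\|_{L^\infty}\lesssim\de\jt^{-3/5}.
\]
We multiply the first bound to the power $3/5$ by the second to the power $2/5$. The powers of $\jt$ cancel, so $\|f(t)\|_{L^\infty}\lesssim\de\beta^{2/5}$ for all $t$.

Finally, the inverses of $X$ and $\bar X$ differ by at most $2\|w\|_{L^\infty}$, and $(1/J,\eta_t,F,\cE)$ is Lipschitz in $y$, uniformly in $t$. So the same bound holds for the differences of $(\rho,u,\F,\na_x\phi)$. \qed

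\end{document}
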